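\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{conj}{Conjecture}
\numberwithin{equation}{section}

\title{Regular and nearly regular Steinhaus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A binary sequence of length $n-1$ generates a graph on $n$ vertices, its Steinhaus graph, by Pascal's rule modulo $2$. Dymacek conjectured in 1979 that, apart from $K_2$, the regular Steinhaus graphs all come from the sequences $000\cdots$ and $110110\cdots$. We prove that along every infinite binary sequence the conjecture holds for all but $O(\log N)$ of the orders up to $N$. Hence these two sequences are the only ones with more than logarithmically many regular initial segments. We also prove the conjecture for all sequences whose period and preperiod have sum less than $\sqrt{n/11}$ and, when $n$ is large, for all degrees outside the interval $(n^{3/4},\frac23n-n^{3/4})$. In the other direction, we show that the approximate forms of the conjecture are false. Steinhaus graphs whose degrees differ by a bounded amount exist for a dense set of densities in $[0,\frac23]$, and asymptotically regular even Steinhaus graphs exist for every density in this interval. The full conjecture is not settled here.
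\end{abstract}

\noindent\textbf{\textit{MSC2010:}} 05C07, 05C50, 05B30, 11B50, 11B75.\\[1ex]
\noindent\textbf{\textit{Keywords:}} Steinhaus graphs, Steinhaus triangles, regular graphs, parity-regular graphs, linear recurrences, Sierpi\'nski triangle.

\tableofcontents

\section{Introduction}\label{sec:1}

Let $S=(s_0,\ldots,s_{n-2})$ be a binary sequence. Put $a_{1,j}=s_{j-2}$ for $2\le j\le n$, and define $a_{i,j}\in\{0,1\}$ for all $1\le i<j\le n$ by the local rule
\begin{equation}\tag{LR}\label{LR}
a_{i+1,j+1}\equiv a_{i,j}+a_{i,j+1}\pmod 2 .
\end{equation}
This array is the \emph{Steinhaus triangle} $\nabla S$. The \emph{Steinhaus graph} $\mathrm G(S)$ has vertices $v_1,\ldots,v_n$, and $v_i$ is joined to $v_j$, for $i<j$, when $a_{i,j}=1$. For an infinite sequence $S=(s_j)_{j\ge0}$, we write $\mathrm G_n(S)$ for the graph of order $n$ generated by its first $n-1$ terms. These graphs go back to Molluzzo \cite{Mol}. The best-known question about them is the following one \cite{Dym,BD}.

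\begin{conj}[Dymacek]
The regular Steinhaus graphs are $K_2$, the edgeless graphs, and the graphs $\mathrm G\bigl((110)^m\bigr)$, which have order $3m+1$ and degree $2m$.
\end{conj}

We call a regular Steinhaus graph \emph{exceptional} if it is not in this list.

Work on the conjecture has gone through the \emph{parity-regular} Steinhaus graphs, those whose degrees all have the same parity. Such a graph is \emph{even} if its degrees are even. The parity-regular Steinhaus graphs of order $n$ form a vector space of dimension about $n/3$ \cite{Dym,AE}. Chappelon \cite{Cha22} found explicit bases of this space by identifying the even graphs with a space of dihedrally symmetric Steinhaus triangles. Computer searches have shown that there is no exceptional graph with $n\le25$ \cite{BD}, then with $n\le117$ \cite{AE}, and none of odd degree with $n\le1500$ \cite{Cha09}. It is also known that the case of even degree implies the case of odd degree, and that a dihedrally symmetric triangle never gives an exceptional graph of odd order \cite{BD,Cha09}. As far as we know, the published results do not exclude a second periodic family like $(110)^m$.

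Our first theorem applies to every sequence. It is modelled on the study of strongly balanced sequences by Eliahou and Hachez \cite{EH}, in which a property is imposed on many initial segments of one sequence.

\begin{thm}\label{thm:lac}
Let $S$ be an infinite binary sequence and let $n<n'$ satisfy $2n'\le3n-3$. If $\mathrm G_n(S)$ and $\mathrm G_{n'}(S)$ are regular, with degrees of the same parity, then neither is exceptional. Consequently, for all $S$ and all $N\ge1$, at most $2+2\log_{3/2}N$ of the graphs $\mathrm G_1(S),\ldots,\mathrm G_N(S)$ are exceptional.
\end{thm}

So every infinite sequence other than $(0)^\infty$ and $(110)^\infty$ generates only $O(\log N)$ regular graphs of order at most $N$. If the sequence is ultimately periodic, it generates only finitely many. We say that $S$ has \emph{period $p$ after $r$ terms} if $s_{j+p}=s_j$ for all $j\ge r$.

\begin{thm}\label{thm:per}
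If $S$ has period $p$ after $r$ terms and $n>11p(p+r)$, then $\mathrm G_n(S)$ is not exceptional.
\end{thm}

A regular Steinhaus graph of order $n$ has degree at most $2n/3$; see \eqref{eq:defect} below. The two infinite families of the conjecture lie at the two ends of this range, and the next result isolates them.

\begin{thm}\label{thm:deg}
There is an integer $n_0$ such that every parity-regular Steinhaus graph $G$ of order $n\ge n_0$ has the following properties.
\begin{enumerate}[i)]
\item If $G$ has an edge, then its maximum degree is greater than $n^{3/4}$.
\item If $G$ is neither $\mathrm G_n\bigl((110)^\infty\bigr)$ nor $\mathrm G_n\bigl((011)^\infty\bigr)$, then its minimum degree is less than $\frac23n-n^{3/4}$.
\end{enumerate}
In particular, the degree $d$ of an exceptional graph of order $n\ge n_0$ satisfies $n^{3/4}<d<\frac23n-n^{3/4}$.
\end{thm}

One might hope to continue by showing that a nearly regular Steinhaus graph has density close to $0$, to $\frac23$, or to the value $\frac12$ given by a random sequence. This is false, and the exponent $3/4$ is not far from the truth.

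\begin{thm}\label{thm:near}\leavevmode
\begin{enumerate}[i)]
\item For every $\rho$ in a dense subset of $[0,\frac23]$, there are a periodic sequence $S$ and a constant $C$ such that, for all $n$, every degree of $\mathrm G_n(S)$ is within $C$ of $\rho n$.
\item For every $\rho\in[0,\frac23]$, there is a sequence of even Steinhaus graphs, of orders $n\to\infty$, all of whose degrees are $(\rho+o(1))n$.
\item Both assertions of Theorem~\ref{thm:deg} become false if $3/4$ is replaced by an exponent greater than $\log_43=0.792\ldots$
\end{enumerate}
\end{thm}

We do not prove the full conjecture. Our results leave open the existence of isolated exceptional graphs of intermediate degree, generated by sequences with no short period.

The plan is the following. Section~\ref{sec:2} collects elementary facts. In Section~\ref{sec:3} we prove a rigidity theorem for ultimately periodic sequences, from which Theorems~\ref{thm:lac} and~\ref{thm:per} are deduced in Section~\ref{sec:4}. Theorem~\ref{thm:deg} is obtained in Section~\ref{sec:5} from an inequality between third moments at consecutive dyadic scales. Section~\ref{sec:6} contains the constructions for Theorem~\ref{thm:near}.

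\section{Preliminary results}\label{sec:2}

\subsection{Rows, columns and symmetries}

The \emph{row} $i$ of $\nabla S$ is $(a_{i,j})_{i<j\le n}$ and its \emph{column} $j$ is $(a_{i,j})_{1\le i<j}$. Row $i$ equals $\partial^{i-1}S$, where $\partial S=(s_j+s_{j+1}\bmod2)_j$ is the \emph{derived sequence}. If $d_i^+$ and $d_i^-$ count the ones in row $i$ and in column $i$, then $\deg(v_i)=d_i^++d_i^-$. By \eqref{LR} both sums telescope modulo $2$:
$$
d_i^-\equiv a_{1,i+1}+a_{i,i+1},\qquad d_i^+\equiv a_{i-1,i}+a_{i-1,n}\qquad(2\le i\le n-1).
$$
This gives a congruence already used in \cite{Cha09},
\begin{equation}\label{eq:parity}
\deg(v_i)\equiv a_{1,i+1}+a_{i-1,i+1}+a_{i-1,n}\pmod2\qquad(2\le i\le n-1).
\end{equation}

For a fixed order $n$, the \emph{barycentric coordinates} of $(i,j)\in\Z^2$ are
$$
(x,y,z)=(i-1,\ j-i-1,\ n-j).
$$
Their sum is $n-2$, and the triangle is the set where all three are non-negative. The local rule says that the entries at $(x+1,y,z)$, $(x,y+1,z)$ and $(x,y,z+1)$ have even sum. It is therefore preserved by the dihedral group $D_3$ of permutations of the three coordinates. Exchanging $x$ and $z$ gives the \emph{partner} $(a_{n+1-j,n+1-i})$ of $\nabla S$, which describes the same graph with its vertices in reverse order.

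A binary array on $\Z^2$ which satisfies \eqref{LR} everywhere will be called a \emph{Steinhaus array}. Every Steinhaus triangle extends to one: prolong the first row by zeroes, then take derived sequences downwards and choose antiderived sequences upwards. By induction on $k$, a Steinhaus array satisfies
\begin{equation}\label{eq:frob}
a_{i+h,j}\equiv a_{i,j-h}+a_{i,j}\pmod 2\qquad\text{for }h=2^k .
\end{equation}

\subsection{Ultimately periodic sequences}\label{sec:2.2}

Let $\F$ be an algebraic closure of $\F_2$, and let $S$ have period $p$ after $r$ terms. Define a linear form $\varphi:\F[t]\to\F$ by $\varphi(t^j)=s_j$. Then
\begin{equation}\label{eq:phi}
a_{i,j}=\varphi\bigl((1+t)^{i-1}t^{j-i-1}\bigr).
\end{equation}
The \emph{minimal polynomial} $\mu_S\in\F_2[t]$ is the monic generator of the largest ideal contained in $\ker\varphi$. It divides $t^r(t^p+1)$. For $\alpha\in\F$, let $e(\alpha)\ge0$ be the multiplicity of $\alpha$ as a root of $\mu_S$. Thus $e(0)\le r$ and $e(1)\le p$. By the Chinese remainder theorem,
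$$
\varphi=\sum_\alpha\varphi_\alpha ,
$$
where $\varphi_\alpha$ is a linear form on $\F[t]/(t-\alpha)^{e(\alpha)}$. When $e(\alpha)\ge1$, minimality gives $\varphi_\alpha\bigl((t-\alpha)^{e(\alpha)-1}\bigr)\ne0$.

Let $T$ be the shift on sequences $\N\to\F$. For $\tau\in\F$, let $V_\tau$ be the space of sequences annihilated by a power of $T-\tau$. The least exponent needed is the \emph{order} of the sequence. The sum of the spaces $V_\tau$ is direct. Suppose that $c$ is a unit of $\F[t]/(t-\alpha)^{e(\alpha)}$ and that $g-g(\alpha)$ is a unit multiple of $t-\alpha$ in this ring. Then
\begin{equation}\label{eq:order}
k\longmapsto\varphi_\alpha(cg^k)\quad\text{lies in }V_{g(\alpha)}\text{ and has order exactly }e(\alpha),
\end{equation}
because applying $T-g(\alpha)$ multiplies the argument of $\varphi_\alpha$ by $g-g(\alpha)$.

Each $\partial^xS$ also has period $p$ after $r$ terms. We denote by $W_x$ the number of ones among $p$ consecutive terms of $\partial^xS$ of index at least $r$.

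\subsection{Sequences of period three}

Let $\chi(m)=0$ if $3$ divides $m$, and $\chi(m)=1$ otherwise. The sequences with minimal polynomial $t^2+t+1$ are $(011)^\infty$, $(110)^\infty$ and $(101)^\infty$. They generate the arrays $a_{i,j}=\chi(i+j+c)$ for $c=0,1,2$ respectively.

\begin{lem}\label{lem:three}
Let $n\ge5$ and $a_{i,j}=\chi(i+j+c)$.
\begin{enumerate}[i)]
\item If $v_2,\ldots,v_{n-1}$ have even degree, then $(c,n)\equiv(1,1)$ or $(0,2)\pmod3$, and $v_1$ has even degree.
\item The graph is regular if and only if $(c,n)\equiv(1,1)\pmod3$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\chi(2i+c)=\chi(i-c)$, the congruence \eqref{eq:parity} reads
$$
\deg(v_i)\equiv\chi(i+c+2)+\chi(i-c)+\chi(i+n-1+c)\pmod 2.
$$
The right side vanishes for $i=2,3,4$ only if $c+2$, $-c$ and $n-1+c$ are pairwise distinct modulo $3$. This leaves the two cases of i), and in both $\deg(v_1)=2\lfloor(n-1)/3\rfloor$.

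Let $N(b)$ count the integers of $\{1,\ldots,n\}$ congruent to $b$ modulo $3$. We have $\deg(v_i)=n-N(-i-c)-\chi(i-c)$. The graph is thus regular exactly when $N(c)=N(c+1)+1=N(c+2)+1$, which means $n\equiv c\equiv1\pmod3$.
\end{proof}

\section{Periodic parity-regular Steinhaus graphs}\label{sec:3}

Throughout this section, $S$ has period $p$ after $r$ terms, and we keep the notation of Section~\ref{sec:2.2}. Theorems~\ref{thm:lac}, \ref{thm:per} and~\ref{thm:deg} will all be reduced to the next statement.

\begin{thm}\label{thm:rigid}
Suppose that $W_0=W_1=\cdots=W_{2p+2}$ and that $\mathrm G_n(S)$ is parity-regular for some $n\ge3p+4r+3$. Then $S$ is $(0)^\infty$, $(110)^\infty$ or $(011)^\infty$. In particular, $\mathrm G_n(S)$ is not exceptional.
\end{thm}

The two hypotheses act on $\mu_S$ in opposite ways. Parity-regularity forces two reciprocal roots of maximal multiplicity, while equality of the weights forbids such a pair unless its members are cube roots of unity.

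\subsection{The constraint from parity}

\begin{lem}\label{lem:par}
Suppose that $n\ge3p+4r+3$ and that all degrees of $\mathrm G_n(S)$ are congruent to $\varepsilon\in\F_2$.
\begin{enumerate}[i)]
\item For every $\tau\in\F\setminus\{0,1\}$, the maximum of the three numbers $e(\tau)$, $e(\tau+1)$, $e\bigl(1/(\tau+1)\bigr)$ is attained at least twice.
\item If $e(1)=0$, then $e(0)\le1$ and $\varepsilon=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $k\ge0$, put
$$
A_k=\varphi(t^{k+1}),\qquad B_k=\varphi\bigl(t(1+t)^k\bigr),\qquad D_k=\sum_{\alpha\ne0}\varphi_\alpha\bigl(t^{n-2}(1+t^{-1})^k\bigr).
$$
Let $0\le k\le n-3-r$ and $i=k+2$. By \eqref{eq:phi}, we have $A_k=a_{1,i+1}$ and $B_k=a_{i-1,i+1}$. We also have $D_k=a_{i-1,n}$, because $\varphi_0$ vanishes on the multiples of $t^r$. Hence \eqref{eq:parity} gives
\begin{equation}\label{eq:ABD}
A_k+B_k+D_k+\varepsilon=0
\end{equation}
for the first $n-2-r\ge3(p+r)+1$ values of $k$. The left side is annihilated by a monic polynomial in $T$ of degree at most $3\deg\mu_S+1\le3(p+r)+1$. So \eqref{eq:ABD} holds for all $k\ge0$, and its component in each $V_\tau$ is zero.

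For $\tau\notin\{0,1\}$, the components of $A$, $B$ and $D$ in $V_\tau$ come from $\alpha=\tau$, $\alpha=\tau+1$ and $\alpha=1/(\tau+1)$ respectively. By \eqref{eq:order}, their orders are the three numbers in i). As their sum is zero, no one of these orders exceeds the other two.

Now let $e(1)=0$. The component of \eqref{eq:ABD} in $V_0$ is then $k\mapsto\varphi_0(t^{k+1})$, and its vanishing gives $e(0)\le1$. The component in $V_1$ is $k\mapsto\varphi_0\bigl(t(1+t)^k\bigr)+\varepsilon$, which therefore equals $\varepsilon$. Thus $\varepsilon=0$.
\end{proof}

\subsection{The constraint from the weights}

The link between weights modulo $4$ and reciprocal roots is familiar from McEliece's theorem on cyclic codes \cite{McE}. We need a version which allows repeated roots.

\begin{lem}\label{lem:wt}
Suppose that $W_p=W_{p+1}=\cdots=W_{2p+2}$. Let $E$ be the maximum of $e(\alpha)$ over $\alpha\notin\{0,1\}$, and assume that $E\ge1$. If $\beta\notin\{0,1\}$ satisfies $e(\beta)=e(1/\beta)=E$, then $E=1$ and $\beta^2+\beta+1=0$.
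\end{lem}

\begin{proof}
Let $S'=(s'_j)_{j\ge0}$ be $\partial^pS$ with its first $r$ terms deleted. Its linear form is $g\mapsto\varphi\bigl((1+t)^pt^rg\bigr)$, so
$$
\mu_{S'}=\prod_{\alpha\notin\{0,1\}}(t-\alpha)^{e(\alpha)} .
$$
Let $m$ be the least period of $S'$, which divides $p$, and let $2^a$ be the largest power of $2$ dividing $m$. Every root of $t^m+1$ has multiplicity $2^a$. We have
\begin{equation}\label{eq:E}
E\le2^a<2E .
\end{equation}
The first inequality holds because $\mu_{S'}$ divides $t^m+1$. If the second failed, then $m$ would be even and $\mu_{S'}$ would divide $t^{m/2}+1$.

In the ring $\F[t]/(t^m+1)$, put
$$
U=\sum_{j=0}^{m-1}s'_jt^{-j},\qquad\overline U=\sum_{j=0}^{m-1}s'_jt^{j},\qquad Y=(1+t)(1+t^{-1})=t+t^{-1}.
$$
Shifting $S'$ multiplies $U$ by $t$. Hence the annihilator of $U$ is generated by $\mu_{S'}$, and $\partial^xS'$ corresponds to $(1+t)^xU$. In particular, $U$ and $\overline U$ both vanish to order exactly $2^a-E$ at $\beta$.

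Read one period of $\partial^xS'$ cyclically. Let $w_x$ be its number of ones, and let $c_x$ be the number of positions at which a one is followed by a one. Then
$$
w_{x+1}=2w_x-2c_x .
$$
By hypothesis $w_0=\cdots=w_{p+2}$, so $c_0=\cdots=c_{p+1}$. Modulo $2$, the number $c_x$ is the coefficient of $t$ in $Y^xU\overline U$. Therefore, if
$$
\xi=(1+Y)U\overline U=\sum_{k\bmod m}\xi_kt^k,
$$
the coefficient of $t$ in $Y^x\xi$ is zero for $0\le x\le p$. Now $t^k+t^{-k}$ is a polynomial of degree $k$ in $Y$, so $\xi_{1-k}+\xi_{1+k}=0$ for $1\le k\le p$. Since $\xi_{1-k}=\xi_{k-1}$, every coefficient of $Y\xi$ vanishes. In other words,
$$
(1+t)^2(1+t+t^2)\,U\overline U\equiv0\pmod{t^m+1}.
$$
Let $\nu\in\{0,1\}$ be the order of vanishing of $1+t+t^2$ at $\beta$. Comparing orders at $\beta$, we get $\nu+2(2^a-E)\ge2^a$, that is, $2E\le2^a+\nu$. With \eqref{eq:E}, this forces $\nu=1$ and $2E=2^a+1$. Hence $a=0$ and $E=1$.
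\end{proof}

\subsection{Combining the two constraints}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Define $E$ as in Lemma~\ref{lem:wt}, and suppose first that $E\ge1$. Call $\alpha\notin\{0,1\}$ \emph{heavy} if $e(\alpha)=E$. Lemma~\ref{lem:par}, applied with $\tau=\alpha+1$ and with $\tau=1+1/\alpha$, gives the following rule:
\begin{center}
if $\alpha$ is heavy and $1/\alpha$ is not, then $\alpha+1$ and $1+1/\alpha$ are heavy.
\end{center}
Let $\alpha$ be heavy. If $1/\alpha$ is heavy, put $\beta=\alpha$. Otherwise put $\beta=1+1/\alpha$, which is heavy by the rule. In this second case $1/\beta$ is heavy too, for if it were not, the rule would make $\beta+1=1/\alpha$ heavy. In both cases Lemma~\ref{lem:wt} gives $E=1$ and $\beta\in\F_4$, hence $\alpha\in\F_4$. Since $E=1$, every root of $\mu_S$ outside $\{0,1\}$ is heavy, and so lies in $\F_4$.

It follows, whether $E=0$ or $E\ge1$, that $\mu_S$ divides $t^{e(0)}(t+1)^{e(1)}(t^2+t+1)$. This factorization is defined over $\F_2$, and it splits $S$ as a sum $S_0+S_1+S_2$ of three binary sequences. Here $S_0$ vanishes from index $r$ on, $S_1$ has minimal polynomial $(t+1)^{e(1)}$, and $S_2$ is annihilated by $T^2+T+1$. Each $\partial^xS_2$ is a shift of $S_2$, and $\partial^pS_1=0$. Thus $W_p$ is $0$ or $2p/3$.

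If $e(1)\ge1$, then $\partial^{e(1)-1}S_1=(1)^\infty$. This gives $W_{e(1)-1}=p-W_p\ne W_p$, contrary to the hypothesis. So $e(1)=0$. By Lemma~\ref{lem:par}, the graph $\mathrm G_n(S)$ is even and $S_0$ is $(0)^\infty$ or $(1,0,0,\ldots)$.

The latter sequence generates the path $v_1v_2\cdots v_n$. Adding this path modulo $2$ changes the parity of the degrees of $v_1$ and $v_n$, and of no other vertex. Therefore $v_2,\ldots,v_{n-1}$ have even degree in $\mathrm G_n(S_2)$. By Lemma~\ref{lem:three}, the sequence $S_2$ is $(0)^\infty$, $(110)^\infty$ or $(011)^\infty$, and $v_1$ has even degree in $\mathrm G_n(S_2)$. Hence $S_0=(0)^\infty$ and $S=S_2$. The last assertion of the theorem follows from Lemma~\ref{lem:three}~ii).
\end{proof}

\section{Regular Steinhaus graphs along a sequence}\label{sec:4}

Two regular initial graphs of nearby orders supply both the periodicity and the equal weights that Theorem~\ref{thm:rigid} requires.

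\begin{proof}[Proof of Theorem~\ref{thm:lac}]
Put $p=n'-n$. The hypothesis on the orders means that $n\ge2p+3$. Let $d$ and $d'$ be the two degrees. Since $\mathrm G_n(S)$ is the subgraph of $\mathrm G_{n'}(S)$ induced by $v_1,\ldots,v_n$, we have
\begin{equation}\label{eq:rect}
\sum_{j=n+1}^{n+p}a_{i,j}=d'-d\qquad(1\le i\le n).
\end{equation}
For $i\ge2$, the left side is congruent to $a_{i-1,n}+a_{i-1,n+p}$ modulo $2$. As $d'-d$ is even, $a_{i,n}=a_{i,n+p}$ for all $i<n$. The relation $a_{i,j-1}\equiv a_{i,j}+a_{i+1,j}$ and a descending induction on $j$ then give $a_{i,j}=a_{i,j+p}$ for all $i<j\le n$. In particular, $s_k=s_{k+p}$ for $0\le k\le n-2$.

Neither graph depends on the terms after $s_{n'-2}$. We may therefore assume that $S$ has period $p$ after $0$ terms. Then \eqref{eq:rect} says that $W_x=d'-d$ for all $x\le n-1$, and $n-1\ge2p+2$. Since $n'\ge3p+3$, Theorem~\ref{thm:rigid} applies to $\mathrm G_{n'}(S)$. So $S$ is one of the three sequences listed there, and by Lemma~\ref{lem:three} neither graph is exceptional.

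There is no exceptional graph of order at most $3$. Let $n_1<n_2<\cdots$ be the orders $n$ for which $\mathrm G_n(S)$ is exceptional with degree of a given parity. Then $n_1-3\ge1$ and, by the first part, $n_{l+1}-3>\frac32(n_l-3)$. So each parity accounts for at most $1+\log_{3/2}N$ orders up to $N$.
\end{proof}

When the period is short, a single regular graph is enough.

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Suppose that $\mathrm G_n(S)$ is regular, and let $0\le x\le2p+2$. The degree of $v_{x+1}$ is a sum of $n-1$ entries. Set aside the $x$ entries of column $x+1$ and the first $r$ entries of row $x+1$. The other $n-1-x-r$ entries are consecutive terms of the periodic part of $\partial^xS$, so their sum is within $p$ of $(n-1-x-r)W_x/p$. Hence
$$
\Bigl|\deg(v_{x+1})-\frac{n-1}{p}\,W_x\Bigr|\le x+r+p\le5(p+r).
$$
Since $(n-1)/p>10(p+r)$, the integers $W_0,\ldots,W_{2p+2}$ are equal. As $n\ge3p+4r+3$, Theorem~\ref{thm:rigid} applies.
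\end{proof}

\section{Steinhaus graphs of small or large degree}\label{sec:5}

\subsection{Triangles with sparse rows and columns}

This subsection makes no assumption on the parity of the degrees.

\begin{prop}\label{prop:sparse}
Let $C>0$ and let $n$ be large enough in terms of $C$. Let $S$ have length $n-1$, and suppose that every row and every column of $\nabla S$ contains at most $Cn^{3/4}$ ones. Then $s_j=0$ for all $j\ge n/10$.
\end{prop}

The main step is to show that the centre of the triangle is empty. Split a row into its even and odd positions. If the two halves have very different weights, then both halves of the next row are heavy. We measure this with a third moment and repeat the argument at every dyadic scale.

\begin{lem}\label{lem:centre}
Under the hypotheses of Proposition~\ref{prop:sparse}, every entry of $\nabla S$ whose three barycentric coordinates are at least $n/10$ is zero.
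\end{lem}

\begin{proof}
Suppose that such an entry, at the point $P_0$, is equal to $1$. Extend $\nabla S$ to a Steinhaus array. For $P\in\Z^2$, put
$$
\psi(P)=\exp\bigl(-\kappa\|P-P_0\|_\infty\bigr),\qquad\text{where }\kappa=\frac{100\log n}{n},
$$
and let $Z=\sum_P\psi(P)^3a_P$, so that $Z\ge1$. For $k\ge0$, $i\in\Z$ and a residue $b$ modulo $2^k$, define
$$
\sigma_k(i,b)=\sum_{j\equiv b\ (\mathrm{mod}\ 2^k)}\psi(i,j)\,a_{i,j},\qquad M_k=\sum_{i\in\Z}\ \sum_{b\bmod2^k}\sigma_k(i,b)^3 .
$$
All these sums converge, and $M_k\ge Z$ for every $k$.

We first bound $M_0$. Every $P$ with $\|P-P_0\|_\infty\le n/20$ lies in the triangle. So the sum of $\psi$ outside the triangle is $O(n^{-3})$, and it is at most $1$ for large $n$. Write $\sigma_0(i,0)=u_i+u'_i$, where $u_i$ is the contribution of the triangle. H\"older's inequality gives $u_i^3\le(Cn^{3/4})^2\sum_j\psi(i,j)^3a_{i,j}$. Therefore
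\begin{equation}\label{eq:M0}
M_0\le4\sum_iu_i^3+4\Bigl(\sum_iu'_i\Bigr)^3\le4\bigl(C^2n^{3/2}+1\bigr)Z .
\end{equation}

We claim that, whenever $\varepsilon=2^k\kappa$ is at most $1$,
\begin{equation}\label{eq:contract}
M_{k+1}\le\frac{31}{88}(1+48\varepsilon)M_k .
\end{equation}
Let $h=2^k$. The class of $b$ modulo $h$ splits into two classes modulo $2h$, and this splits $\sigma_k(i,b)$ into two halves. Let $\delta_k(i,b)$ be the absolute difference of the halves. Write $\sigma,\delta$ for the values of $\sigma_k,\delta_k$ at $(i,b)$, and $\sigma',\delta'$ for their values at $(i+h,b)$.

By \eqref{eq:frob}, we have $a_{i+h,j}\ge\pm(a_{i,j}-a_{i,j-h})$ as integers. Let $j$ run through either one of the two classes modulo $2h$. The pairs $\{j-h,j\}$ then partition the class of $b$ modulo $h$, and each pair has one member in each half. Moreover, for $P=(i,j)$ and for $P=(i,j-h)$,
$$
|\psi(i+h,j)-\psi(P)|\le(e^\varepsilon-1)\psi(P)\le2\varepsilon\psi(P).
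$$
Summing over $j$, with the appropriate sign, we see that each half of $\sigma'$ is at least $\delta-2\varepsilon\sigma$. The smaller half is $(\sigma'-\delta')/2$, so
$$
\sigma'-\delta'\ge2\delta-4\varepsilon\sigma .
$$
Since $\sigma'-\delta'\ge0$ and $0\le\delta\le\sigma$, this implies $(\sigma'-\delta')^3\ge8\delta^3-48\varepsilon\sigma^3$. Summing over all $(i,b)$, we obtain
\begin{equation}\label{eq:tele}
\sum\bigl(8\delta^3-(\sigma-\delta)^3\bigr)\le48\varepsilon M_k .
\end{equation}
On the other hand,
$$
\sigma^3+8\delta^3-(\sigma-\delta)^3-\frac{22}{3}\sigma\delta^2=\delta\Bigl(3\sigma^2-\frac{31}{3}\sigma\delta+9\delta^2\Bigr)\ge0,
$$
because $(31/3)^2<108$. With \eqref{eq:tele}, this gives $\sum\sigma\delta^2\le\frac3{22}(1+48\varepsilon)M_k$. The cubes of the two halves of $\sigma$ add up to $(\sigma^3+3\sigma\delta^2)/4$. Hence
$$
M_{k+1}\le\frac14\Bigl(1+\frac9{22}\Bigr)(1+48\varepsilon)M_k,
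$$
which is \eqref{eq:contract}.

Let $K$ be the largest integer with $2^K\kappa\le1$. Then $\prod_{k<K}(1+48\cdot2^k\kappa)\le e^{48}$, so \eqref{eq:M0} and \eqref{eq:contract} give
$$
Z\le M_K\le4e^{48}\Bigl(\frac{31}{88}\Bigr)^K\bigl(C^2n^{3/2}+1\bigr)Z .
$$
But $2^K>n/(200\log n)$ and $88/31>2^{3/2}$, so the coefficient of $Z$ on the right tends to $0$ as $n\to\infty$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
Let $r=\lceil n/10\rceil$. Among the pairs $(x_0,z_0)\in\{0,\ldots,r\}^2$ such that all entries with $x\ge x_0$, $y\ge r$ and $z\ge z_0$ vanish, choose one with $x_0+z_0$ minimal. Such a pair exists by Lemma~\ref{lem:centre}.

Suppose that $x_0>0$. By the local rule, the entries with $x=x_0-1$, $y\ge r$ and $z\ge z_0$ are all equal, and by minimality they are ones. There are at least $n-3r$ of them and they lie in one row, which is impossible for large $n$. Thus $x_0=0$. The same argument with columns gives $z_0=0$. So all entries with $y\ge r$ vanish, and those of the first row are the $s_j$ with $j\ge r$.
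\end{proof}

\subsection{The two ends of the range of degrees}

\begin{proof}[Proof of Theorem~\ref{thm:deg}]
Let $G=\mathrm G(S)$ be parity-regular of large order $n$, and let $r=\lceil n/10\rceil$.

Suppose first that all degrees are at most $n^{3/4}$. By Proposition~\ref{prop:sparse}, $s_j=0$ for $j\ge r$. Prolong $S$ by zeroes. Then $S$ has period $1$ after $r$ terms and every $W_x$ is $0$. By Theorem~\ref{thm:rigid}, $G$ is edgeless. This proves i).

For ii), let $d_{\min}$ be the minimum degree, and let $z_i$ be the number of occurrences of $00$ in row $i$. Each of the $n-i-1$ sums $a_{i,j}+a_{i,j+1}+a_{i+1,j+1}$, with $i<j<n$, equals $0$ or $2$, and exactly $z_i$ of them are $0$. Adding them up gives the first inequality below. The second follows from it by passing to the partner.
\begin{align*}
2z_i+2d_i^++d_{i+1}^+&\le2(n-i) &&(1\le i\le n-1),\\
2d_i^-+d_{i-1}^-&\le2(i-1) &&(2\le i\le n).
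\end{align*}
Let $2\le i\le n-1$. Take the first inequality twice at $i$ and once at $i-1$, and the second twice at $i$ and once at $i+1$. Their sum is
\begin{equation}\label{eq:defect}
4z_i+2z_{i-1}+2\deg(v_{i-1})+5\deg(v_i)+2\deg(v_{i+1})\le6n-2 .
\end{equation}
Assume now that $d_{\min}\ge\frac23n-n^{3/4}$. Then \eqref{eq:defect} gives $z_i\le\frac92n^{3/4}$ for every row $i$.

Consider the Steinhaus triangle of order $n-2$ with entries
$$
b_{i,j}\equiv a_{i,j}+a_{i,j+1}+a_{i,j+2}\equiv a_{i,j+2}+a_{i+1,j+1}\pmod2\qquad(1\le i<j\le n-2).
$$
A one in its row $i$ corresponds to a block $100$, $001$, $111$ or $010$ in row $i$ of $\nabla S$. The first two blocks contain $00$, and the third produces $00$ in row $i+1$. Unless it ends the row, a block $010$ extends either to $0100$, which contains $00$, or to $0101$, which produces $00$ in row $i+2$. So row $i$ of $(b_{i,j})$ contains at most
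$$
3z_i+z_{i+1}+z_{i+2}+1=O(n^{3/4})
$$
ones. The second expression for $b_{i,j}$ shows that the same construction, applied to the partner of $\nabla S$, gives the partner of $(b_{i,j})$. Hence the columns obey the same bound.

By Proposition~\ref{prop:sparse}, $s_j+s_{j+1}+s_{j+2}$ is even for $r\le j\le n-4$. Prolong $S$ by this recurrence. Then $S$ has period $3$ after $r$ terms, and the $W_x$ are all $0$ or all $2$. Theorem~\ref{thm:rigid} applies, and it proves ii) since $G$ is not edgeless.

The final assertion follows from i), ii) and Lemma~\ref{lem:three}.
\end{proof}

\section{Nearly regular Steinhaus graphs}\label{sec:6}

\subsection{A Sierpi\'nski triangle on a cycle}

Let $k\ge1$, $q=2^k$ and $p=q^2+q+1$. Let $\mathcal V_k$ be the space of functions $g:\Z/p\Z\to\F_2$ such that
$$
g(m)+g(m+1)+g(m+q+1)=0\qquad\text{for all }m .
$$
Put $\lambda(i,j)=qi+j$. For $g\in\mathcal V_k$, the array $g\circ\lambda$ is a Steinhaus array. Along rows, columns and diagonals, $\lambda$ moves in steps $1$, $q$ and $q+1\equiv-q^2$. These are units modulo $p$, because $q^3\equiv1$. So all the lines of this array have the same density.

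The modulus $p$ and the trinomial $t^{q+1}+t+1$ are classical in the theory of Singer's cyclic projective planes \cite{Sin}. Sierpi\'nski triangles on a torus were used in \cite{NM} to study the same local rule. Combining the two gives a very sparse element of $\mathcal V_k$.

\begin{lem}\label{lem:gasket}
There is a function $g_0\in\mathcal V_k$ which takes the value $1$ exactly $3^k+1$ times.
\end{lem}

\begin{proof}
Let $H=1+t+t^{q+1}$ in $\F_2[t]/(t^p+1)$. We have
$$
H^q=1+t^q+t^{q^2+q}=1+t^q+t^{-1}=t^{-1}H,
$$
so $H$ annihilates $H^{q-1}+t^{-1}$. Writing this element as $\sum_mg_0(m)t^{-m}$, we obtain $g_0\in\mathcal V_k$. Now
$$
H^{q-1}=\prod_{l=0}^{k-1}\bigl(1+t^{2^l}+t^{2^l(q+1)}\bigr)=\sum t^{\,y+(q+1)x},
$$
where the sum runs over the $3^k$ pairs $0\le x,y<q$ whose binary expansions have no digit $1$ in common. These exponents are distinct and lie between $0$ and $q^2-1$, while $t^{-1}=t^{q^2+q}$.
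\end{proof}

From now on we write $\eta=(3^k+1)/p$. Note that $\eta\le2(3/4)^k$.

\begin{proof}[Proof of Theorem~\ref{thm:near} i)]
Let $g\in\mathcal V_k$ take the value $1$ with density $\rho$. Any $p$ consecutive entries of a row or a column of $g\circ\lambda$ contain $\rho p$ ones. So the first row of this array is a periodic sequence $S$ such that every degree of $\mathrm G_n(S)$ is within $2p+1$ of $\rho n$.

It remains to see that these densities are dense in $[0,\frac23]$. Take $k$ even. Then $3$ divides $p$ and $q+1\equiv2\pmod3$, so $\chi\in\mathcal V_k$. Start from $0$ or from $\chi$, and add a uniformly random subset of the $p$ translates of $g_0$. In either case the expected density is $\frac12$. Hence some subset leads from $0$ to a density at least $\frac12$, and some subset leads from $\chi$ to a density at most $\frac12$. If the translates are added one at a time, the density changes by at most $\eta$ at each step. So every point of $[0,\frac23]$ is within $\eta$ of the density of an element of $\mathcal V_k$, and $\eta\to0$ as $k\to\infty$.
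\end{proof}

\subsection{Even examples}

By Theorem~\ref{thm:rigid}, the sequences just constructed, apart from those of period $3$, do not generate even graphs of large order. To obtain even graphs we symmetrize under $D_3$, as was done in \cite{Cha22} to build bases of dihedrally symmetric triangles.

Fix the order $n$, so that $D_3$ acts on $\Z^2$ by integer affine maps. Take $k$ odd, so that $p$ is prime to $6$. For $c\in\Z/p\Z$, define the Steinhaus array
$$
F_c(P)=\sum_{\gamma\in D_3}g_0\bigl(\lambda(\gamma P)+c\bigr)\qquad(P\in\Z^2).
$$
It depends only on $P$ modulo $p$ and it is invariant under $D_3$. It vanishes at every point fixed by a reflection, since the six terms then cancel in pairs. So every row and every column of the corresponding triangle is a palindrome whose middle term, if there is one, is zero. Consequently, every sum of arrays $F_c$ defines an even Steinhaus graph of order $n$.

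Call a set of $p$ consecutive points of a row or a column of $\Z^2$ a \emph{segment}. Let $\pi(P)$ be the proportion of the residues $c$ for which $F_c(P)=1$.

\begin{lem}\label{lem:segment}
Each $F_c$ has at most $6\eta p$ ones on each segment. Moreover, $\pi(P)\le6\eta$ for all $P$, and the mean of $\pi$ on each segment is at least $6\eta-30\eta^2$.
\end{lem}

\begin{proof}
The linear parts of the six elements of $D_3$ send the direction of a segment to the six vectors $\pm(0,1)$, $\pm(1,0)$, $\pm(1,1)$. Along the segment, the six functions $\lambda(\gamma P)$ are therefore affine, with slopes $\pm1,\pm q,\pm q^2$ modulo $p$. These slopes are units, which gives the first assertion. The bound $\pi\le6\eta$ is the union bound.

The difference of two of the slopes is a unit multiple of $2$, $q+1$ or $q-1$. It is thus a unit, because $\gcd(q-1,p)$ divides $3$. It follows that, if $P$ is uniform in the segment and $c$ is uniform and independent of $P$, the six residues $\lambda(\gamma P)+c$ are uniform and pairwise independent. Let $X$ be the number of them at which $g_0$ equals $1$. The indicator that $X$ is odd is at least $X-2\binom X2$, whose expectation is $6\eta-30\eta^2$.
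\end{proof}

We shall use the bounded differences inequality \cite{McD}. If $Y$ is a function of $K$ independent random variables, and changing any one of them changes $Y$ by at most $b$, then
$$
\Pr\bigl(|Y-\mathbb EY|\ge s\bigr)\le2\exp\bigl(-2s^2/(Kb^2)\bigr)\qquad(s>0).
$$

\begin{proof}[Proof of Theorem~\ref{thm:near} ii)]
Suppose first that $0<\rho<\frac12$, and define $u>0$ by $1-2\rho=e^{-12u}$. Let $k\to\infty$ through odd values, and let $n=p^2$, so that $n\equiv1\pmod3$. Put $K=\lceil u/\eta\rceil$ and $F=F_{c_1}+\cdots+F_{c_K}$, where the $c_l$ are independent and uniform in $\Z/p\Z$.

Let $Y$ be the mean of $(-1)^F$ on a given segment. Then $\mathbb EY$ is the mean of $(1-2\pi)^K$ on that segment. For large $k$ we have
$$
\bigl|(1-2\pi)^K-(1-12\eta)^K\bigr|\le2K(6\eta-\pi).
$$
By Lemma~\ref{lem:segment}, $\mathbb EY$ is within $60K\eta^2$ of $(1-12\eta)^K$. So $\mathbb EY\to1-2\rho$, uniformly in the segment.

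Changing one $c_l$ changes $Y$ by at most $24\eta$. Hence $|Y-\mathbb EY|\ge\eta^{1/3}$ has probability at most $2\exp(-c_u\eta^{-1/3})$, where $c_u>0$ depends only on $u$. By periodicity there are only $2p\le4^{k+1}$ segments to consider, and $\eta\le2(3/4)^k$. So we can choose the $c_l$ in such a way that $F$ has density $\rho+o(1)$ on every segment. All the degrees of the resulting even graph are $(\rho+o(1))n+O(p)=(\rho+o(1))n$.

Now add the array $\chi(i+j+1)$, which defines an even graph because $n\equiv1\pmod3$. Since $3$ does not divide $p$, the density of the sum on any $3p$ consecutive points of a row or a column is
$$
\tfrac23(1-\rho)+\tfrac13\rho+o(1)=\tfrac13(2-\rho)+o(1).
$$
This covers the interval $(\frac12,\frac23)$. The values $0$, $\frac12$ and $\frac23$ follow by a diagonal argument.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:near} iii)]
Given a large $n$, let $k$ be the largest odd integer with $p\le n-1$. Then $n\le16p$ and $\eta<\frac15$. The first row of the triangle contains a segment, so by Lemma~\ref{lem:segment} some $F_c$ has a one in that row. Each row and each column of the triangle is covered by $16$ segments. The even graph defined by $F_c$ therefore has an edge, and its maximum degree is at most
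$$
2\cdot16\cdot6\,(3^k+1)=O\bigl(n^{\log_43}\bigr),
$$
because $4^k<n$. This settles the first assertion of Theorem~\ref{thm:deg}.

For the second, take $n\equiv1\pmod3$ and add $\chi(i+j+1)$ to $F_c$. We obtain an even graph of minimum degree at least $\frac23n-O(n^{\log_43})$. Its generating sequence differs from $110110\cdots$ in at least one and at most $o(n)$ places, so it does not have period $3$.
\end{proof}

\end{document}
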